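\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Compressibility of an electron gas with an Anderson impurity:\\
a Lee--Yang theorem and optimal bounds at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the grand partition function of the repulsive Anderson impurity model equals that of an ideal Fermi gas. The levels of this gas are real, depend on the temperature $T$ but not on the chemical potential, and lie two in each interval between band levels. This holds for every band, coupling, temperature and system size $L$. It follows that the impurity changes the compressibility $\kappa$ by at most $1/(2TL)$. For $M$ flavors with any density--density interaction, of either sign, we prove $-M/4\le TL\,\delta\kappa\le M^2/4$. All these constants are optimal. The pseudogap $\propto L^{-1/3}$ reported by Miller does not exist.
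\end{abstract}
\maketitle

An impurity with $M$ flavors in a gas of free electrons has the Hamiltonian
\begin{align}
H={}&\sum_{\sigma=1}^M\sum_{k=1}^K\bigl\{\epsilon_k a^\dagger_{k\sigma}a_{k\sigma}
+V_k a^\dagger_{k\sigma}d_\sigma+V_k^* d^\dagger_\sigma a_{k\sigma}\bigr\}\nonumber\\
&+W(n_1,\dots,n_M),\qquad n_\sigma=d^\dagger_\sigma d_\sigma .
\label{H}
\end{align}
The band levels $\epsilon_1\le\dots\le\epsilon_K$ and the amplitudes $V_k$ are arbitrary, and $W$ is any real function with $W(0,\dots,0)=0$. Anderson's model~\cite{Anderson} has $M=2$ and $W=\epsilon_d(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow$. Let $N_\sigma$ count all electrons of flavor $\sigma$, and let $N=\sum_\sigma N_\sigma$ and $\beta=1/T$. The grand partition functions of the whole system and of one flavor of the bare band are
\begin{align}
\Xi(z_1,\dots,z_M)&={\rm Tr}\,e^{-\beta H}\prod_\sigma z_\sigma^{N_\sigma},\nonumber\\
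\Xi_0(z)&=\prod_k(1+ze^{-\beta\epsilon_k}).
\end{align}
At $z_\sigma=e^{\beta\mu}$ the compressibility of a sample of size $L$ is $\kappa=L^{-1}\partial_\mu\langle N\rangle={\rm Var}N/(TL)$. We write $\kappa_0$ for its value without the impurity.

For a linear band and constant $V_k$, Anderson's model was solved by Wiegmann~\cite{Wiegmann}, and its low-lying spectrum was derived from that solution to order $1/L$ in Ref.~\cite{FKY}. Miller~\cite{Miller} argued from the same solution that a gap $\propto L^{-1/3}$ opens near the symmetric point and suppresses $\kappa$. For a general band, the mapping to a chain~\cite{Wilson} gives the spin of the ground state~\cite{Kaul} and the positivity of Monte Carlo weights~\cite{Yoo}.

Less is known about the zeros of $\Xi$, which determine the whole dependence on $\mu$~\cite{YL}. Shastry~\cite{Shastry} expressed the zeros of the Hubbard model through ``virtual energies''. He found these real for weak repulsion, in perturbation theory and in small clusters. Rayudu \emph{et al.}~\cite{Rayudu} proved a Lee--Yang theorem for a class of interacting fermions. It confines the real part of the applied field at a zero, whereas here we need the imaginary part of $\mu$. We know of no published theorem that locates the zeros of Anderson's model.

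\emph{The problem} with the argument of Ref.~\cite{Miller} is that a spacing between rapidities is not a spacing between energy levels. The equations used there are
\[
\pi J_\alpha+\sum_\gamma\arctan(\lambda_\alpha-\lambda_\gamma)=-Lx(\lambda_\alpha),
\]
with energy $E=2\sum_\alpha x(\lambda_\alpha)$. The arctangents cancel in the sum over $\alpha$, so $E=-(2\pi/L)\sum_\alpha J_\alpha$ whatever the value of $U$. The proposed gap, $2[x(\lambda_0)-x(\lambda_1)]$, leaves out the shift of the other rapidities when particles are added. These equations also omit the scattering phase of the impurity, so they cannot tell us how large its true effect may be. We answer that question without the Bethe ansatz.

\emph{The main idea} is to follow the phase of $\Xi$ at complex fugacity. We write $\Xi$ as a sum over integer heights and show that the phase of such a sum is monotone in its boundary data. The proof removes one vertex at a time, in the spirit of the recursions of Heilmann and Lieb~\cite{HL} and Weitz~\cite{Weitz}. A weaker property of similar height models, log-concavity, was proved by Kahn~\cite{Kahn}.

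Put $\Lambda(y)=\max(0,1-|y|)$. Up to a positive factor, every positive weight on one integer or on two consecutive integers equals $\Lambda(h-s)$ for some real $s$. A \emph{network} is a finite set of vertices $v$ with integer heights $h_v$, together with bonds $e=(u,v)$, $u\ne v$, and anchors $\alpha$ placed at vertices $v_\alpha$. Repeated bonds and anchors are permitted, and each connected component must contain an anchor. For real $r_e$ and $s_\alpha$ define the finite sum
\begin{align}
F(s)=\sum_h&\prod_{e=(u,v)}\Lambda(h_v-h_u-r_e)\nonumber\\
&\times\prod_\alpha\Lambda(h_{v_\alpha}-s_\alpha)\;e^{i\sum_v\theta_vh_v},
\label{F}
\end{align}
where $\theta_v\ge0$ and $\Theta=\sum_v\theta_v<\pi$.

Call $h$ \emph{allowed} if all its bond factors are positive. Each allowed $h$ has a box
\[
B_h=\{s:\ |s_\alpha-h_{v_\alpha}|<1\ \text{for all }\alpha\}.
\]
Call $s$ \emph{admissible} if it lies in such a box, that is, if Eq.~(\ref{F}) has a nonzero term. Inequalities between vectors are understood componentwise.

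\emph{Lemma.} If $s$ is admissible, then $F(s)\ne0$. Let $\Phi(s)$ be the argument of $F(s)$, continued from the value zero at $\theta=0$. If $s,s'$ are admissible and $s\le s'\le s+1$, then
\begin{equation}
0\le\Phi(s')-\Phi(s)\le\Theta .
\label{mono}
\end{equation}

\emph{Proof.} We use induction on the number of vertices, starting from the empty network with $F=1$. Choose any anchor $\alpha$, let $u=v_\alpha$, and fix $h_u=k$. Each bond at $u$ becomes an anchor on its other end, with parameter $k\pm r_e$. What remains is a network with one vertex fewer, and each of its components is anchored. Denote its sum, multiplied by $e^{i\theta_uk}$, by $G_k$. Then
\begin{equation}
F=\sum_k\Lambda(k-s_\alpha)A_kG_k ,
\label{two}
\end{equation}
where $A_k\ge0$ is the product of the other anchor factors at $u$. At most two consecutive values of $k$ contribute.

Let $\gamma_k$ be the continued argument of $G_k$, defined when the smaller network is admissible. Passing from $k$ to $k+1$ raises each of its anchor parameters by $0$ or $1$. If both values are admissible, the induction hypothesis gives
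\[
0\le\gamma_{k+1}-\gamma_k\le\theta_u+(\Theta-\theta_u)<\pi .
\]
Hence two terms of Eq.~(\ref{two}) cannot cancel, and $F\ne0$. This holds for all $\theta$ considered, so $\Phi$ lies between the arguments of the two terms. It does not decrease when the relative weight of the upper term grows.

Now let $s_\alpha$ increase within a box $B_h$, with the other parameters fixed. The term $k=h_u$ is always present. The term $h_u-1$ loses weight relative to it until $s_\alpha=h_u$, and after that the term $h_u+1$ gains weight. Since $\alpha$ was arbitrary, $\Phi$ is nondecreasing in every coordinate on every box.

It remains to pass between boxes. Let $s\in B_h$, $s'\in B_{h'}$ and $s\le s'\le s+1$. A bond confines a difference of heights to an interval, so pointwise maxima and minima of allowed configurations are allowed. Thus
\[
\tilde h=\min\bigl(\max(h',h),\,h+1\bigr)
\]
is allowed, and $h\le\tilde h\le h+1$. At each anchor we have $h<s+1\le s'+1$ and $h+1>s\ge s'-1$. Therefore $s'\in B_{\tilde h}$.

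Let $\hat s_\alpha$ be the point of $[s_\alpha,s'_\alpha]$ nearest to the midpoint $(h_{v_\alpha}+\tilde h_{v_\alpha})/2$. In this coordinate each of the boxes $B_h$, $B_{\tilde h}$ contains the midpoint and one end of $[s_\alpha,s'_\alpha]$. So $\hat s$ belongs to both boxes, and
\[
\Phi(s)\le\Phi(\hat s)\le\Phi(s').
\]
The same argument applies to the pair $s'\le s+1$. Shifting all heights by one gives $\Phi(s+1)=\Phi(s)+\Theta$, so $\Phi(s')\le\Phi(s)+\Theta$. \hfill$\square$

\emph{A chain of fermions is a network.} In the Lanczos basis~\cite{Wilson}, the band of each flavor is an open chain attached by one end to $d_\sigma$. The phases of the basis can be chosen so that the hopping amplitudes are $-t_j\le0$. Consider any such chain, with sites $1,\dots,\ell$ and site energies $w_j$. Its Gibbs operator is the limit of ${\cal T}^P$ as $P\to\infty$, where $\tau=\beta/P$ and
\begin{equation}
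{\cal T}=e^{-\tau\sum_j w_jc_j^\dagger c_j}\prod_j(1+\tau t_jc_j^\dagger c_{j+1})(1+\tau t_jc_{j+1}^\dagger c_j).
\label{T}
\end{equation}
Insert a complete set of occupation states after every factor in ${\rm Tr}\,z^N{\cal T}^P$. Describe each inserted state by a row of heights $h_0,\dots,h_\ell$, where $h_j$ is the number of particles on the first $j$ sites.

Within a row the difference $h_j-h_{j-1}$ is $0$ or $1$. This is a bond, and it also carries the factor $e^{-\tau w_j}$ where that factor acts. Between consecutive rows all heights are equal, except that a hopping factor may change $h_j$ by one unit in a prescribed direction. The change has weight $\tau t_j$, with no fermion sign, because the two sites are adjacent. These conditions are bonds too. The trace joins the last row to the first, and one anchor sets $h_0=0$.

Finally, for $z=|z|e^{i\theta}$ the factor $|z|^N$ goes into the bonds of one row, leaving the phase $e^{i\theta h_\ell}$. For $0\le\theta<\pi$ the trace is therefore a positive multiple of a sum~(\ref{F}) with $\Theta=\theta$.

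We assume below that the $\epsilon_k$ are distinct and all $V_k\ne0$. The final statements extend to the other cases by continuity.

\emph{We first treat an arbitrary $W$.} Approximate $e^{-\beta H}$ by $(e^{-\tau W}\prod_\sigma{\cal T}_\sigma)^P$, with $d_\sigma$ as site $1$ of its chain. As in the hybridization expansion~\cite{Werner}, fix the history $x_\sigma$ of each impurity orbital, that is, the value $h_1\in\{0,1\}$ in every row. The flavors then decouple, and the approximate partition function is
\begin{equation}
\Xi_P=\sum_x p(x)\prod_\sigma F_{x_\sigma}(z_\sigma).
\label{hist}
\end{equation}
Here $p(x)\ge0$ collects $e^{-\tau W}$ and the bonds among the fixed heights. The polynomial $F_x(z)$ is the sum over the remaining heights of one chain. It has nonnegative coefficients and degree at most $K+1$.

In $F_x$ the bonds between $h_1$ and $h_2$ have become anchors. Their parameters are $s^0+x$, where $s^0$ does not depend on $x$. The empty history gives the approximation $F_0$ to $\Xi_0$. By the Lemma, $F_0$ has only negative zeros, and for large $P$ they are simple and tend to $-e^{\beta\epsilon_k}$.

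Since $s^0\le s^0+x\le s^0+1$, Eq.~(\ref{mono}) shows that either $F_x\equiv0$ or
\[
0\le\arg\frac{F_x(z)}{F_0(z)}\le\arg z\qquad({\rm Im}\,z>0).
\]
So the real rational function $F_x/F_0$ has nonnegative imaginary part in the upper half-plane. Its residues are then nonpositive, and its slope at infinity is nonnegative. Its value at $z=0$ is nonnegative as well. The partial fraction expansion therefore reads
\begin{equation}
\frac{F_x}{F_0}=\sum_b c_b(x)f_b(z),\qquad c_b(x)\ge0,
\label{pf}
\end{equation}
where $b\in\{0,1,\dots,K,\infty\}$ and
\[
f_0=1,\qquad f_\infty=z,\qquad f_k=\frac{ze^{-\beta\epsilon_k}}{1+ze^{-\beta\epsilon_k}} .
\]
At finite $P$, the $\epsilon_k$ in $f_k$ are those defined by the zeros of $F_0$.

Substitute Eq.~(\ref{pf}) into Eq.~(\ref{hist}). The $K+2$ polynomials $\Xi_0f_b$ form a basis of the polynomials of degree at most $K+1$, so the coefficients converge as $P\to\infty$. We obtain the exact representation
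\begin{equation}
\frac{\Xi(z_1,\dots,z_M)}{\prod_\sigma\Xi_0(z_\sigma)}
=\sum_{b_1,\dots,b_M}C_{b_1\dots b_M}\prod_\sigma f_{b_\sigma}(z_\sigma),
\label{frozen}
\end{equation}
in which all $C_{b_1\dots b_M}\ge0$ and are independent of the fugacities. The statistics of the particle numbers are thus those of a mixture of ideal gases. In each flavor the impurity does nothing, adds one electron, or forces a single band level to be occupied.

Put $z_\sigma=e^{\beta\mu}$, and give each label $(b_1,\dots,b_M)$ a probability proportional to its term in Eq.~(\ref{frozen}). Let $m_0=0$, $m_\infty=1$ and $m_k=1-f_k$. Then $z\partial_z\ln f_b=m_b$ and $z\partial_z m_b=-m_b(1-m_b)$. Two derivatives of the logarithm of Eq.~(\ref{frozen}) give
\[
TL(\kappa-\kappa_0)={\rm Var}\sum_\sigma m_{b_\sigma}-\Bigl\langle\sum_\sigma m_{b_\sigma}(1-m_{b_\sigma})\Bigr\rangle .
\]
Because $0\le m_b\le1$, we conclude that for every $W$
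\begin{equation}
-\frac M4\le TL(\kappa-\kappa_0)\le\frac{M^2}4 .
\label{general}
\end{equation}

Neither constant can be improved. For the lower one take $K=1$, $\epsilon_1=\mu$ and $V_1\to\infty$. This locks $N$ at $M$, while the bare band has variance $M/4$. For the upper one take $V_k=0$, and choose $W$ so that the empty and the full impurity each have probability close to $1/2$.

\emph{We now turn to Anderson's model with $U\ge0$.} Lay the two chains end to end, with $d_\downarrow$ and $d_\uparrow$ as the middle sites $K+1$ and $K+2$ and with $t_{K+1}=0$. The impurity charge is then a difference of heights, $N_d=h_{K+2}-h_K$. We have
\[
Un_\uparrow n_\downarrow=\tfrac U2(N_d-1)^2+\tfrac U2(N_d-1).
\]
The last term changes only the site energies and the normalization.

The square can be built from bonds. In one row of each time step, join $h_K$ to $h_{K+2}$ by an extra path of $2q$ bonds with unit weights. The first bond allows the differences $1-q$ and $2-q$, and each of the others allows $0$ and $1$. For $N_d=0,1,2$, summing over the inner heights of the path gives
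\begin{equation}
\binom{2q}{q-1+N_d}=\binom{2q}{q}\Bigl(1+\frac1q\Bigr)^{-(N_d-1)^2}.
\label{path}
\end{equation}
Take $q=\lceil2/(\tau U)\rceil$, or omit the path if $U=0$. The last factor in Eq.~(\ref{path}) is then $1-\tau\frac U2(N_d-1)^2+O(\tau^2)$, as the product formula requires. The sign of $U$ enters only at this step.

Thus $\Xi(z,z)$ is a limit of polynomials which, by the Lemma, have no zeros for ${\rm Im}\,z>0$. The limit is not identically zero, so by Hurwitz's theorem it has no zeros there either. Its coefficients are positive, so all its $2K+2$ zeros are real and negative. We write them as $-e^{\beta\xi_j}$, with $\xi_1\le\dots\le\xi_{2K+2}$.

To place the $\xi_j$, evaluate Eq.~(\ref{frozen}) at a zero of $\Xi_0$, after multiplying by the denominator. Only one term survives:
\[
\Xi(-e^{\beta\epsilon_k},-e^{\beta\epsilon_k})=C_{kk}\prod_{l\ne k}\bigl(1-e^{\beta(\epsilon_k-\epsilon_l)}\bigr)^2 .
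\]
At $U=0$ the $\xi_j$ are the roots of $\xi-\epsilon_d=\sum_k|V_k|^2/(\xi-\epsilon_k)$, each taken twice. There is one root in each of the $K+1$ open intervals into which the band levels divide the line. In particular $C_{kk}>0$ at $U=0$.

Switching on $U$ multiplies each $p(x)$ in Eq.~(\ref{hist}) by at least $e^{-\beta U}$. It does not change the nonnegative numbers $c_k(x)$. Hence
\[
C_{kk}(U)\ge e^{-\beta U}C_{kk}(0)>0,
\]
and no $\xi_j$ ever meets a band level. The $\xi_j$ are real and continuous in $U$, so each stays in its interval.

\emph{This proves the main result.} For every band, all $V_k$ and $\epsilon_d$, every $U\ge0$ and every $T>0$,
\begin{equation}
\Xi(z,z)=\prod_{j=1}^{2K+2}\bigl(1+ze^{-\beta\xi_j}\bigr),
\label{main}
\end{equation}
where the $\xi_j$ are real, independent of $z$, and obey
\begin{equation}
\epsilon_{j-1}\le\xi_{2j-1}\le\xi_{2j}\le\epsilon_j,\qquad j=1,\dots,K+1,
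\label{inter}
\end{equation}
with $\epsilon_0=-\infty$ and $\epsilon_{K+1}=+\infty$. In particular, $N$ is distributed exactly as a sum of independent variables with values $0$ and $1$, even in the Kondo regime.

Let $\eta(\omega)$ be the number of $\xi_j\le\omega$ minus twice the number of $\epsilon_k\le\omega$. By Eq.~(\ref{inter}), $0\le\eta\le2$. With $f(\omega)=1/(e^{\beta\omega}+1)$, the charge displaced by the impurity is
\begin{equation}
\nu(\mu)=\langle N\rangle-\langle N\rangle_0=-\int\eta(\omega)f'(\omega-\mu)\,d\omega .
\label{friedel}
\end{equation}
This is a Friedel formula, exact at finite $T$ and $L$, whose phase shift does not depend on $\mu$. By weak compactness, any limit of $\nu$ as $L\to\infty$ at fixed $T$ has the same form with $0\le\eta\le2$. Such a limit is analytic for $|{\rm Im}\,\mu|<\pi T$.

After differentiating Eq.~(\ref{friedel}) we may replace $\eta$ by $\eta-1$. This gives $|\partial_\mu^p\nu|\le\int|f^{(p+1)}|\,d\omega$ for all $p\ge1$, which bounds the contribution of the impurity to every higher cumulant of $N$. For $p=1$ it reads
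\begin{equation}
|\kappa-\kappa_0|\le\frac1{2TL}.
\label{kappa}
\end{equation}
The constant is optimal in both directions. The lower end is approached in the example given after Eq.~(\ref{general}), and the upper end is attained for $V_k=U=0$, $\epsilon_d=\mu$.

In the model of Ref.~\cite{Miller} the band levels are spaced by $2\pi/L$. Then $\kappa_0\simeq1/\pi$ when $T$ is much larger than this spacing and much smaller than the distance from $\mu$ to the band edges. A gap of order $L^{-1/3}$ would remove a finite fraction of $\kappa$ at temperatures of the same order. Equation~(\ref{kappa}) allows only a change of order $L^{-2/3}$, uniformly in $U$, $V_k$, $\epsilon_d$ and the cutoff.

The gap itself is bounded by letting $T\to0$. The coefficient of $z^N$ in Eq.~(\ref{main}) lies between $e^{-\beta(\xi_1+\dots+\xi_N)}$ and $\binom{2K+2}{N}$ times this number. So $\xi_N\to E(N)-E(N-1)$, where $E(N)$ is the ground state energy, and $E(N)$ is convex. For even $N$ with $4\le N\le2K-2$, Eq.~(\ref{inter}) bounds the two-particle gap considered in Ref.~\cite{Miller}:
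\[
0\le E(N+2)-2E(N)+E(N-2)\le 8\pi/L .
\]

The hypotheses of Eq.~(\ref{main}) deserve a comment. It fails for $U<0$, already at $V_k=0$, although Eqs.~(\ref{frozen}) and (\ref{general}) remain true.

It also fails for two repulsive impurities, even in one dimension. Place two symmetric impurities $A,B$ in the middle of a chain $aABb$, with hopping $t\ll U$ and with the end levels at zero energy. To second order in $t$, and up to a constant independent of $N$, the low-energy Hamiltonian is
\[
J({\bf S}_A\cdot{\bf S}_B+2\,{\bf S}_A\cdot{\bf s}_a+2\,{\bf S}_B\cdot{\bf s}_b),\qquad J=4t^2/U .
\]
Its lowest energies are $-\frac34J$ for $N=2$ and $-(\frac34+\frac{\sqrt3}2)J$ for $N=3$. A product of singlets on $aA$ and $Bb$ gives at most $-3J$ for $N=4$. Thus $E(2)+E(4)<2E(3)$ for small $t/U$. The energy is not convex, so some zeros are not real at low temperature.

Our proofs use that the hybridization conserves flavor and that $W$ depends only on occupation numbers. We make no claim for hosts that mix the flavors or for spin-flip Hund couplings.

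To conclude, at every temperature the charge statistics of a repulsive Anderson impurity and its host are those of free fermions whose levels interlace the band. The largest possible effect of the impurity on the compressibility is $1/(2TL)$, and no anomalous gap appears at the symmetric point or anywhere else.

\end{document}
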